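\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ini}{\mathrm{in}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of controllability for the semiclassical NLS]
{A short proof of the approximate controllability of semiclassical 1-D Schr\"odinger equations between states with positive quantum densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Coron, Xiang and Zhang on the cubic Schr\"odinger equation on the circle: two controls steer approximately, in any time, the first two terms of the semiclassical expansions of the density and of the velocity. The two orders are treated as a single compressible Euler system with values in the dual numbers. One explicit vibration of the velocity removes the highest Fourier mode of a control, and one energy estimate justifies all the approximations. Grenier's method then gives the semiclassical limit.
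\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the control of the density and of the velocity, for small $\hbar>0$, in the cubic Schr\"odinger equation
\begin{equation}\label{NLS}
\left\{\begin{array}{l}
\displaystyle i\hbar\pa_t\psi^\hbar=-\frac{\hbar^2}2\pa_x^2\psi^\hbar+\bigl(F^\hbar+|\psi^\hbar|^2-1\bigr)\psi^\hbar,\qquad (t,x)\in[0,T]\times\TT,\\[2mm]
\psi^\hbar|_{t=0}=a^0(x;\hbar)\exp\bigl(iS(x)/\hbar\bigr).
\end{array}\right.
\end{equation}
Here $\TT=\R/2\pi\mathbb Z$, the phase $S$ is real, and the real potential $F^\hbar$ is the control. We fix an integer $k\geq3$ and make the same assumptions on the data as Coron, Xiang and Zhang \cite{CXZ}:
\begin{equation}\label{data}
\begin{gathered}
S\in H^{k+3},\qquad a^0(\cdot\,;\hbar)=a_0^0+\hbar a_1^0+\hbar R(\cdot\,;\hbar),\\
a_0^0\in H^{k+2},\quad a_0^0>0,\quad a_1^0\in H^k,\quad \lim_{\hbar\to0^+}\|R(\cdot\,;\hbar)\|_{H^k}=0.
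\end{gathered}
\end{equation}
The functions $a_1^0$ and $R$ may be complex. We write $H^s_0$ for the functions of $H^s=H^s(\TT)$ with zero mean.

In the Madelung variables, the density and the velocity of $\psi^\hbar$ formally converge to a solution of the compressible Euler system
\[
\pa_t\rho_0+\pa_x(\rho_0u_0)=0,\qquad \pa_tu_0+u_0\pa_xu_0+\pa_x\rho_0=-\pa_xF_0,
\]
where $F_0$ is the limit of $F^\hbar$. Grenier \cite{Grenier} justified limits of this type for as long as the Euler solution is smooth. In \cite{CXZ} it is shown that $(\rho_0,u_0)$ and the next terms $(\rho_1,u_1)$ of Grenier's expansion can be steered simultaneously by controls of the form
\begin{equation}\label{controls}
F^\hbar=F_0+\hbar F_1,\qquad F_0,F_1\in C^\infty([0,T];E),\qquad E={\rm span}\{\sin x,\cos x\}.
\end{equation}
Our aim is a simpler proof of that result, which is the following.

\begin{theo}[{\cite[Theorem 1.1]{CXZ}}]\label{main}
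Assume \eqref{data} with $k\geq3$, and let $T,\varepsilon>0$. Consider real targets $(\rho_0^f,u_0^f)\in H^k\times H^k_0$ and $(\rho_1^f,u_1^f)\in H^{k-2}\times H_0^{k-2}$ with
\[
\rho_0^f>0,\qquad \int_\TT\rho_0^f\,dx=\int_\TT|a_0^0|^2\,dx,\qquad \int_\TT\rho_1^f\,dx=\int_\TT2\re(\bar a_0^0a_1^0)\,dx.
\]
Then one can find a control \eqref{controls} and pairs $(\hat\rho_0,\hat u_0)\in H^{k+2}\times H_0^{k+2}$, $(\hat\rho_1,\hat u_1)\in H^k\times H^k_0$ with
\begin{gather}
\hat\rho_0>0,\qquad \int_\TT\hat\rho_0\,dx=\int_\TT\rho_0^f\,dx,\qquad \int_\TT\hat\rho_1\,dx=\int_\TT\rho_1^f\,dx,\label{masses}\\
\|(\hat\rho_0,\hat u_0)-(\rho_0^f,u_0^f)\|_{H^k\times H^k}<\varepsilon,\quad
\|(\hat\rho_1,\hat u_1)-(\rho_1^f,u_1^f)\|_{H^{k-2}\times H^{k-2}}<\varepsilon,\label{close}
\end{gather}
such that, for small $\hbar$, the solution of \eqref{NLS} has the final value
\begin{align*}
\psi^\hbar(T)&=\bigl(\hat a_0+\hbar\hat a_1+\hbar r_a^\hbar\bigr)\exp\Bigl(\frac i\hbar\bigl(\hat S_0+\hbar\hat S_1+\hbar r_S^\hbar\bigr)\Bigr)\\
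&=\bigl(\hat a_0e^{i\hat S_1}+s^\hbar\bigr)\exp\Bigl(\frac i\hbar\hat S_0\Bigr).
\end{align*}
Here $\hat a_0,\hat a_1,\hat S_0,\hat S_1$ do not depend on $\hbar$, and
\begin{gather*}
|\hat a_0|^2=\hat\rho_0,\qquad 2\re(\bar{\hat a}_0\hat a_1)=\hat\rho_1,\qquad \pa_x\hat S_0=\hat u_0,\qquad \pa_x\hat S_1=\hat u_1,\\
\lim_{\hbar\to0^+}\bigl(\|r_a^\hbar\|_{H^{k-2}}+\|r_S^\hbar\|_{H^{k-1}}+\|s^\hbar\|_{H^{k-2}}\bigr)=0.
\end{gather*}
\end{theo}

\begin{remark}
The only earlier proof known to us is that of \cite{CXZ}. It studies a system of five equations, enlarged by two pairs of auxiliary controls. It needs continuity and oscillation theorems for this system, partly taken from \cite{Nersisyan}. Each Fourier mode of the control is then removed in six stages, which pass through piecewise constant controls, convexification and smoothing. We simplify this in three ways.
\begin{itemize}
\item[(i)] The two orders form one Euler system over the ring $\R[\la]/(\la^2)$, so the first order requires no construction of its own.
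\item[(ii)] A mode is removed by the single formula \eqref{vibration}. It rests on the identity \eqref{identity}, which is polynomial in the coefficients of the control. It therefore applies directly to smooth time-dependent controls with values in this ring.
\item[(iii)] The enlarged system and its perturbation theory are replaced by one Gronwall argument, Proposition \ref{stability}.
\end{itemize}
The only result that we quote is the textbook existence theorem for symmetric hyperbolic systems, Proposition \ref{classical}.
\end{remark}

\begin{remark}
Several ideas are borrowed. The plan of controlling with many modes and discarding them by fast oscillations is due to Agrachev and Sarychev \cite{AS05,AS06}. So is the use, in this context, of a norm on the time primitive of the error; see also Shirikyan \cite{Shirikyan}. Nersisyan \cite{Nersisyan} adapted the plan to compressible fluids, and the interpolation of densities in Section \ref{many} follows \cite{Nersisyan,CXZ}. The mean force produced by a sinusoidal vibration goes back to Kapitza \cite{Kapitza}, and it is a standard tool for tracking trajectories of mechanical systems \cite{Bullo,MCB}. Identity \eqref{identity} is a variant of the trigonometric saturation computations of \cite{CXZ,DN}. Section \ref{limit} is Grenier's argument \cite{Grenier}, also used in \cite{CXZ}.
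\end{remark}

\begin{remark}
For a fixed value of $\hbar$, small-time bilinear control has advanced considerably. Duca and Nersesyan \cite{DN} controlled the phase. Approximate controllability of the whole state was obtained by Beauchard and Pozzoli \cite{BP} for linear equations, by Beauchard, Carles and Pozzoli \cite{BCP} for the logarithmic nonlinearity, and by Nersesyan \cite{N1,N2} for polynomial nonlinearities. These statements do not provide controls of the form \eqref{controls} that work for all small $\hbar$, and we do not use them.
\end{remark}

\section{Sketch of the proof}

In this section we reduce Theorem \ref{main} to Theorems \ref{control} and \ref{WKB}.

\subsection{The semiclassical expansion}
Following \cite{Grenier}, we allow complex amplitudes. By substitution, $\psi^\hbar=a^\hbar\exp(iS^\hbar/\hbar)$ solves the equation in \eqref{NLS} whenever
\begin{equation}\label{aS}
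\left\{\begin{array}{l}
\pa_ta^\hbar+\pa_xS^\hbar\pa_xa^\hbar+\frac12a^\hbar\pa_x^2S^\hbar=\frac{i\hbar}2\pa_x^2a^\hbar,\\[1mm]
\pa_tS^\hbar+\frac12(\pa_xS^\hbar)^2+|a^\hbar|^2-1+F^\hbar=0.
\end{array}\right.
\end{equation}
For functions $w=(a,u)$ and $z=(b,v)$ with values in $\CC\times\R$, set
\[
B(w,z)=\Bigl(u\pa_xb+\frac12a\pa_xv,\ u\pa_xv+2\re(\bar a\pa_xb)\Bigr),\qquad Lw=\Bigl(\frac i2\pa_x^2a,\ 0\Bigr).
\]
Let $\eta_l=-\pa_xF_l$ for $l=0,1$. Since $\pa_x$ is a bijection of $E$, we may take $\eta_0,\eta_1\in C^\infty([0,T];E)$ as the controls. The problem for $w^\hbar=(a^\hbar,\pa_xS^\hbar)$ is
\begin{equation}\label{wh}
\pa_tw^\hbar+B(w^\hbar,w^\hbar)=\hbar Lw^\hbar+(0,\eta_0+\hbar\eta_1),\qquad w^\hbar(0)=(a^0,\pa_xS).
\end{equation}
The first two terms $w_0=(a_0,u_0)$ and $w_1=(a_1,u_1)$ of its expansion in $\hbar$ are defined by
\begin{align}
\pa_tw_0+B(w_0,w_0)&=(0,\eta_0),& w_0(0)&=(a_0^0,\pa_xS),\label{w0}\\
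\pa_tw_1+B(w_0,w_1)+B(w_1,w_0)&=Lw_0+(0,\eta_1),& w_1(0)&=(a_1^0,0).\label{w1}
\end{align}

\subsection{One system for the physical observables}\label{dual}
As $a_0^0$ is real, we solve \eqref{w0} with $a_0$ real. The first component of $Lw_0$ is then purely imaginary. Taking real parts, we see that $(\re a_1,u_1)$ solves the equation in \eqref{w1} without the term $Lw_0$, which is the linearization of \eqref{w0}.

An equation and its linearization can be written together by means of the commutative ring of dual numbers
\[
\DD=\{f_0+\la f_1;\ f_0,f_1\in\R\},\qquad \la^2=0.
\]
The subscripts $0$ and $1$ will denote the two components of any $\DD$-valued object. We extend $B$ from real pairs to $\DD$-valued pairs by bilinearity:
\[
B(W,Z)=B(W_0,Z_0)+\la\bigl(B(W_0,Z_1)+B(W_1,Z_0)\bigr).
\]
Put $W=(A,U)=(a_0+\la\re a_1,\ u_0+\la u_1)$ and $\eta=\eta_0+\la\eta_1$. Then \eqref{w0} and the real part of \eqref{w1} are the two components of
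\begin{equation}\label{Euler}
\pa_tW+B(W,W)=(0,\eta),\qquad W(0)=W^\ini,
\end{equation}
where $W^\ini=(A^\ini,U^\ini)=(a_0^0+\la\re a_1^0,\ \pa_xS)$. The two densities to be controlled are the components of $A^2=a_0^2+2\la a_0\re a_1$, and \eqref{Euler} implies
\begin{equation}\label{conservation}
\pa_t(A^2)+\pa_x(A^2U)=0,\qquad \pa_tU+\pa_x\bigl(\tfrac12U^2+A^2\bigr)=\eta.
\end{equation}

For integers $s\geq1$ we use the Hilbert spaces
\[
X^s=\{f_0+\la f_1;\ f_0\in H^{s+2},\ f_1\in H^s\},\qquad \|f\|_{X^s}^2=\|f_0\|_{H^{s+2}}^2+\|f_1\|_{H^s}^2,
\]
with the same notation for pairs. Thus $W^\ini\in X^k$, and \eqref{close} is an approximation in $X^{k-2}$. Each $X^s$ is an algebra. On its open subset $\{f_0>0\}$, the maps
\[
f\mapsto\frac1f=\frac1{f_0}-\la\frac{f_1}{f_0^2},\qquad f\mapsto\sqrt f=\sqrt{f_0}+\la\frac{f_1}{2\sqrt{f_0}}
\]
are smooth with values in $X^s$.

\subsection{Approximate controllability of the observables}
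The first ingredient is proved in Sections \ref{wp} and \ref{ctrl}.

\begin{theo}\label{control}
Let $\rho^f,U^f\in X^{k-2}$ satisfy $\rho_0^f>0$, $\int_\TT\rho^f\,dx=\int_\TT(A^\ini)^2\,dx$ and $\int_\TT U^f\,dx=0$, and set $W^f=(\sqrt{\rho^f},U^f)$. For every $\delta>0$ there are $\eta_0,\eta_1\in C^\infty([0,T];E)$ for which \eqref{Euler} has a solution $W\in C([0,T];X^k)$ with $\|W(T)-W^f\|_{X^{k-2}}<\delta$.
\end{theo}

\subsection{The semiclassical limit}
The second ingredient is proved in Section \ref{limit}.

\begin{theo}\label{WKB}
Fix a control \eqref{controls} for which \eqref{w0} has a real solution $w_0\in C([0,T];H^{k+2})$. Then \eqref{w1} has a solution $w_1\in C([0,T];H^k)$, and for small $\hbar$ the solution of \eqref{NLS} on $[0,T]$ is
\[
\psi^\hbar=\bigl(a_0+\hbar a_1+\hbar r_a^\hbar\bigr)\exp\Bigl(\frac i\hbar\bigl(S_0+\hbar S_1+\hbar r_S^\hbar\bigr)\Bigr).
\]
The phases $S_0,S_1$ are real and independent of $\hbar$, with $\pa_xS_0=u_0$ and $\pa_xS_1=u_1$, and
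\[
\sup_{[0,T]}\bigl(\|r_a^\hbar\|_{H^{k-2}}+\|r_S^\hbar\|_{H^{k-1}}\bigr)\leq C\bigl(\hbar+\|R(\cdot\,;\hbar)\|_{H^{k-2}}\bigr).
\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{control} to $\rho^f=\rho_0^f+\la\rho_1^f$ and $U^f=u_0^f+\la u_1^f$, and define
\[
\hat\rho_0+\la\hat\rho_1=A(T)^2\in X^k,\qquad \hat u_0+\la\hat u_1=U(T)\in X^k.
\]
For $\delta$ small enough, \eqref{close} holds and $\hat\rho_0>0$. By \eqref{conservation}, the integrals of $A^2$ and $U$ are constant in time. This gives \eqref{masses} and shows that $\hat u_0,\hat u_1$ have zero mean.

Now apply Theorem \ref{WKB} with $w_0=W_0$. The pairs $(\re a_1,u_1)$ and $W_1$ solve the same linear Cauchy problem, so they are equal by Proposition \ref{classical}(ii). Hence the values $\hat a_0,\hat a_1,\hat S_0,\hat S_1$ of $a_0,a_1,S_0,S_1$ at time $T$ have the required properties. Finally, with the remainders evaluated at time $T$,
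\[
s^\hbar=\bigl((\hat a_0+\hbar\hat a_1+\hbar r_a^\hbar)e^{ir_S^\hbar}-\hat a_0\bigr)e^{i\hat S_1}
\]
tends to $0$ in the Banach algebra $H^{k-2}$.
\end{proof}

\section{Well-posedness and stability of the limit system}\label{wp}

We equip $\CC\times\R$, and its subspace $\R^2$, with the real scalar product
\[
\langle(a,u),(b,v)\rangle=4\re(\bar ab)+uv.
\]
For pairs we take $(w,z)_{H^s}=\sum_{m\leq s}\int_\TT\langle\pa_x^mw,\pa_x^mz\rangle\,dx$. An integration by parts gives $(Lz,z)_{H^s}=0$ for smooth $z$. Moreover $B(w,z)=M(w)\pa_xz$, where the matrix $M(w)$ is linear in $w$. It is symmetric, since for $w=(a,u)$, $z=(b,v)$ and $z'=(b',v')$,
\[
\langle M(w)z,z'\rangle=u\langle z,z'\rangle+2v\re(\bar ab')+2v'\re(\bar ab).
\]
The classical theory of symmetric hyperbolic systems therefore applies, to $\R^2$-valued as well as to $\CC\times\R$-valued unknowns; see \cite{Kato}, \cite[Chapter 2]{Majda} and \cite[Chapter 16]{Taylor}.

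\begin{prop}\label{classical}
Let $s\geq3$ be an integer, and prescribe an initial value in $H^s$.
\begin{itemize}
\item[(i)] For $g\in C^\infty([0,T]\times\TT)$, the equation $\pa_tw+B(w,w)=g$ has a unique maximal solution $w\in C(I;H^s)$, $I\subset[0,T]$. If $\|w(t)\|_{C^1}$ is bounded on $I$, then $I=[0,T]$.
\item[(ii)] For $w\in C([0,T];H^{s+1})$ and $g\in C([0,T];H^s)$, the linear equation $\pa_tz+B(w,z)+B(z,w)=g$ has a unique solution $z\in C([0,T];H^s)$.
\end{itemize}
\end{prop}

Let $\eta$ be smooth. We apply (i) to $W_0$ with $s=k+2$, and then (ii) to $W_1$ with $s=k$ on compact subintervals of $I$. It follows that \eqref{Euler} has a unique maximal solution $W\in C(I;X^k)\cap C^1(I;X^{k-1})$. Since $\|W_0\|_{C^1}\leq C\|W\|_{X^{k-2}}$,
\begin{equation}\label{continuation}
\sup_I\|W\|_{X^{k-2}}<\infty\quad\Longrightarrow\quad I=[0,T].
\end{equation}

\begin{lemma}
For every integer $s\geq1$, and for $z\in H^{s+1}$, $Z\in X^{s+1}$,
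\begin{gather}
\begin{aligned}
\|B(w,z)\|_{H^s}&\leq C\|w\|_{H^s}\|z\|_{H^{s+1}},\\
|(B(w,z),z)_{H^s}|&\leq C\|w\|_{H^{\max(s,2)}}\|z\|_{H^s}^2,
\end{aligned}\label{estH}\\[1mm]
\begin{aligned}
\|B(W,Z)\|_{X^s}&\leq C\|W\|_{X^s}\|Z\|_{X^{s+1}},\\
|(B(W,Z),Z)_{X^s}|&\leq C\|W\|_{X^s}\|Z\|_{X^s}^2.
\end{aligned}\label{estX}
\end{gather}
\end{lemma}

\begin{proof}
The first inequality of each pair holds because $H^s$ and $X^s$ are algebras. For $m\leq s$, Leibniz' rule, the symmetry of $M$ and an integration by parts give
\begin{align*}
\int_\TT\langle\pa_x^mB(w,z),\pa_x^mz\rangle\,dx={}&\Bigl(m-\frac12\Bigr)\int_\TT\langle M(\pa_xw)\pa_x^mz,\pa_x^mz\rangle\,dx\\
&+\sum_{l=2}^m\binom ml\int_\TT\langle M(\pa_x^lw)\pa_x^{m+1-l}z,\pa_x^mz\rangle\,dx.
\end{align*}
We use $H^1\subset L^\infty$ for $\pa_xw$ in the first term and for $\pa_x^{m+1-l}z$ in the others. This proves \eqref{estH}. Finally, $(B(W,Z),Z)_{X^s}$ equals
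\[
(B(W_0,Z_0),Z_0)_{H^{s+2}}+(B(W_0,Z_1),Z_1)_{H^s}+(B(W_1,Z_0),Z_1)_{H^s}.
\]
The second inequality of \eqref{estH} bounds the first two terms. The last term is at most $C\|W_1\|_{H^s}\|Z_0\|_{H^{s+1}}\|Z_1\|_{H^s}$.
\end{proof}

The next proposition says that a bounded curve is close to a solution as soon as the time primitive of its defect is small. It assumes no bound on the controls.

\begin{prop}\label{stability}
For $j\geq1$, let $\eta^j\in C^\infty([0,T]\times\TT;\DD)$ and $V^j\in C^1([0,T];X^{k-1})$, with $V^j(0)=W^\ini$ and $(V^j)$ bounded in $C([0,T];X^k)$. Define the defect and its primitive by
\[
D^j=\pa_tV^j+B(V^j,V^j)-(0,\eta^j),\qquad e^j(t)=\int_0^tD^j(t')\,dt',
\]
and suppose that $e^j\to0$ in $C([0,T];X^{k-1})$. Then, for large $j$, the solution $W^j$ of \eqref{Euler} with control $\eta^j$ belongs to $C([0,T];X^k)$, and $W^j-V^j\to0$ in $C([0,T];X^{k-2})$.
\end{prop}

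\begin{proof}
Let $\delta_j=\sup_{[0,T]}\|e^j\|_{X^{k-1}}$. We omit the superscript $j$; the constants do not depend on it. The curve $Y=V-e$ is bounded in $X^{k-1}$ and satisfies $\pa_tY+B(V,V)=(0,\eta)$. The control thus disappears from the equation for $Z=W-Y$, which holds on the interval of existence $I$ of $W$:
\[
\pa_tZ+B(W,Z)+B(Z,Y)=B(e,V)+B(Y,e),\qquad Z(0)=0.
\]
As long as $\|Z\|_{X^{k-2}}\leq1$, we have $\|W\|_{X^{k-2}}\leq C$, and \eqref{estX} with $s=k-2$ gives
\[
\frac d{dt}\|Z\|_{X^{k-2}}^2\leq C\|Z\|_{X^{k-2}}^2+C\delta_j^2.
\]
Gronwall's lemma yields $\|Z\|_{X^{k-2}}\leq C'\delta_j$. Once $C'\delta_j<1$, this bound holds on all of $I$ by continuity, and $I=[0,T]$ by \eqref{continuation}. Since $W-V=Z-e$, the proof is complete.
\end{proof}

\section{The control of the limit system}\label{ctrl}

We prove Theorem \ref{control} by applying Proposition \ref{stability} to two explicit families of curves. The first reaches the target with many Fourier modes. The second removes the highest mode.

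\subsection{The control spaces}
For $n\geq1$, let
\[
\bE_n=\Bigl\{\sum_{l=1}^n(\alpha_l\cos lx+\beta_l\sin lx);\ \alpha_l,\beta_l\in\DD\Bigr\},
\]
so that $\bE_1=E+\la E$. Let $\cA_n$ be the set of final values $W(T)$ of the solutions $W\in C([0,T];X^k)$ of \eqref{Euler} with $\eta\in C^\infty([0,T];\bE_n)$. Closures are taken in $X^{k-2}$. Theorem \ref{control} then states that $W^f\in\overline{\cA_1}$. We denote by $P_N$ the Fourier projection onto the frequencies $|l|\leq N$.

\subsection{Controllability with $\bE_N$-valued controls}\label{many}

\begin{prop}\label{large}
Under the assumptions of Theorem \ref{control}, $W^f\in\overline{\bigcup_N\cA_N}$.
\end{prop}

\begin{proof}
The functions $P_N\rho^f$ and $P_NU^f$ converge to $\rho^f$ and $U^f$ in $X^{k-2}$, and satisfy the same assumptions for large $N$. We may therefore suppose that $\rho^f$ and $U^f$ are smooth.

As the masses agree, there is $m\in X^k$ with $\pa_xm=\bigl((A^\ini)^2-\rho^f\bigr)/T$. With $\tau=t/T$, set
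\[
\rho=(1-\tau)(A^\ini)^2+\tau\rho^f,\qquad A=\sqrt\rho,\qquad v=\frac1\rho\Bigl(m-\frac{\int_\TT m\rho^{-1}\,dx}{\int_\TT\rho^{-1}\,dx}\Bigr).
\]
Since $\rho_0>0$, these functions are well defined and belong to $C^\infty([0,T];X^k)$. We have $\int_\TT v\,dx=0$ and $\pa_t\rho+\pa_x(\rho v)=0$. Dividing by $2A$ gives $\pa_tA+v\pa_xA+\frac12A\pa_xv=0$.

We correct the velocity at both ends by setting
\[
\theta^j=(1-\tau)^j\bigl(U^\ini-v(0)\bigr)+\tau^j\bigl(U^f-v(T)\bigr),\qquad V^j=(A,\ v+\theta^j).
\]
The curves $V^j$ join $W^\ini$ to $W^f$ and are bounded in $C([0,T];X^k)$, while $\theta^j\to0$ in $L^1(0,T;X^k)$. The force
\[
g^j=\pa_t(v+\theta^j)+\pa_x\bigl(\tfrac12(v+\theta^j)^2+\rho\bigr)\in C^\infty([0,T];X^{k-1})
\]
has zero mean in $x$, and its range is compact in $X^{k-1}$. So we can choose $N_j$ such that $\eta^j=P_{N_j}g^j\in C^\infty([0,T];\bE_{N_j})$ is within $1/j$ of $g^j$ in $C([0,T];X^{k-1})$. The defect
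\[
D^j=\bigl(\theta^j\pa_xA+\tfrac12A\pa_x\theta^j,\ g^j-\eta^j\bigr)
\]
then tends to $0$ in $L^1(0,T;X^{k-1})$. By Proposition \ref{stability}, $W^j(T)\in\cA_{N_j}$ for large $j$, and $W^j(T)\to W^f$.
\end{proof}

\subsection{Reduction of the number of modes}

\begin{prop}\label{reduction}
For every $n\geq1$, $\cA_{n+1}\subset\overline{\cA_n}$.
\end{prop}

\begin{proof}
Let $W\in C([0,T];X^k)$ solve \eqref{Euler} with $\eta\in C^\infty([0,T];\bE_{n+1})$. Write
\[
\eta=\zeta+\pa_x\bigl(\alpha\cos(n+1)x+\beta\sin(n+1)x\bigr),
\]
with $\zeta\in C^\infty([0,T];\bE_n)$ and $\alpha,\beta\in C^\infty([0,T];\DD)$. The functions
\[
p=\cos nx-2(\alpha\cos x+\beta\sin x),\qquad q=\sin nx+2(\alpha\sin x-\beta\cos x)
\]
belong to $C^\infty([0,T];\bE_n)$. By the addition formulas,
\begin{equation}\label{identity}
p^2+q^2=1+4(\alpha^2+\beta^2)-4\bigl(\alpha\cos(n+1)x+\beta\sin(n+1)x\bigr).
\end{equation}
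Hence $\eta-\zeta=-\frac14\pa_x(p^2+q^2)$. With $\omega=j\pi/T$, define
\begin{equation}\label{vibration}
\phi^j=p\sin\omega t+q\sin2\omega t,\qquad \eta^j=\zeta+\pa_t\phi^j\in C^\infty([0,T];\bE_n),
\end{equation}
and put $\Phi^j=(0,\phi^j)$, $V^j=W+\Phi^j$. The curves $V^j$ are bounded in $C([0,T];X^k)$, and they agree with $W$ at $t=0$ and at $t=T$. Their defect is
\[
D^j=B(W,\Phi^j)+B(\Phi^j,W)+\Bigl(0,\ \frac12\pa_x\Bigl((\phi^j)^2-\frac{p^2+q^2}2\Bigr)\Bigr),
\]
and
\[
(\phi^j)^2-\frac{p^2+q^2}2=pq(\cos\omega t-\cos3\omega t)-\frac{p^2}2\cos2\omega t-\frac{q^2}2\cos4\omega t.
\]
Thus $D^j$ is a finite sum of terms $h(t)\sin l\omega t$ and $h(t)\cos l\omega t$, where $1\leq l\leq4$ and the functions $h\in C([0,T];X^{k-1})$ do not depend on $j$. The integral over $[0,t]$ of such a term tends to $0$ in $X^{k-1}$, uniformly in $t$. This is the Riemann--Lebesgue lemma: integrate by parts if $h$ is $C^1$, and approximate $h$ uniformly otherwise. By Proposition \ref{stability}, $W^j(T)\in\cA_n$ for large $j$, and $W^j(T)\to W(T)$.
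\end{proof}

\begin{proof}[Proof of Theorem \ref{control}]
Proposition \ref{reduction} gives $\overline{\cA_N}\subset\overline{\cA_1}$ for every $N$. Hence $W^f\in\overline{\cA_1}$ by Proposition \ref{large}.
\end{proof}

\section{Semiclassical limit of the controlled equation}\label{limit}

\begin{proof}[Proof of Theorem \ref{WKB}]
Since $g=Lw_0+(0,\eta_1)\in C([0,T];H^k)$, Proposition \ref{classical}(ii) provides $w_1\in C([0,T];H^k)$. We take $\hbar\leq1$ so small that $\|R\|_{H^k}\leq1$. The constants below may depend on the data and on the control, but not on $\hbar$.

\smallskip
\noindent$\bullet$ {\bf Step 1.} \textit{Existence and a uniform bound.}
The function $w^\hbar=w_0+\hbar z$ solves \eqref{wh} if and only if
\begin{equation}\label{z}
\pa_tz=-B(w_0+\hbar z,z)-B(z,w_0)+\hbar Lz+g,\qquad z(0)=(a_1^0+R,0).
\end{equation}
Applying $P_N$ to the right-hand side and to the initial value gives an ordinary differential equation for $z^N=P_Nz^N$. By \eqref{estH} and $(Lz^N,z^N)_{H^k}=0$,
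\[
\frac d{dt}\|z^N\|_{H^k}^2\leq C\bigl(1+\hbar\|z^N\|_{H^k}\bigr)\|z^N\|_{H^k}^2+C.
\]
As long as $\hbar\|z^N\|_{H^k}\leq1$, Gronwall's lemma gives $\|z^N\|_{H^k}\leq K$, where $K\geq\|z(0)\|_{H^k}$ is independent of $N$ and $\hbar$. If $\hbar K<1$, then by continuity $z^N$ exists and obeys this bound on $[0,T]$. Consequently $\pa_tz^N$ is bounded in $H^{k-2}$. By interpolation and Ascoli's theorem, a subsequence converges in $C([0,T];H^{k-1})$. Its limit $z$ solves \eqref{z}, is Lipschitz in time with values in $H^{k-2}$, and satisfies $\sup_{[0,T]}\|z\|_{H^k}\leq K$.

\smallskip
\noindent$\bullet$ {\bf Step 2.} \textit{The remainder.}
The difference $r=(r_a^\hbar,r_u^\hbar)=z-w_1$ solves
\[
\pa_tr+B(w_0,r)+B(r,w_0)=\hbar\bigl(Lz-B(z,z)\bigr),\qquad r(0)=(R,0).
\]
The right-hand side is $O(\hbar)$ in $H^{k-2}$ by Step 1. From \eqref{estH} with $s=k-2$ and Gronwall's lemma we obtain
\begin{equation}\label{r}
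\sup_{[0,T]}\|r\|_{H^{k-2}}\leq C\bigl(\hbar+\|R\|_{H^{k-2}}\bigr).
\end{equation}

\smallskip
\noindent$\bullet$ {\bf Step 3.} \textit{The phases.}
Write $w^\hbar=(a^\hbar,u^\hbar)$ and $z=(b,v)$, and define
\begin{align*}
S^\hbar&=S-\int_0^t\bigl(\tfrac12(u^\hbar)^2+|a^\hbar|^2-1+F^\hbar\bigr)\,dt',\\
S_0&=S-\int_0^t\bigl(\tfrac12u_0^2+a_0^2-1+F_0\bigr)\,dt',\\
S_1&=-\int_0^t\bigl(u_0u_1+2a_0\re a_1+F_1\bigr)\,dt'.
\end{align*}
The second components of \eqref{wh}, \eqref{w0} and \eqref{w1} show that the $x$-derivatives of these functions are $u^\hbar$, $u_0$ and $u_1$. Hence $(a^\hbar,S^\hbar)$ solves \eqref{aS}, and $a^\hbar\exp(iS^\hbar/\hbar)\in C([0,T];H^2)$ solves \eqref{NLS}. It is the only solution in $C([0,T];H^1)$, by Duhamel's formula and the algebra property of $H^1$.

Finally, $r_S^\hbar=(S^\hbar-S_0-\hbar S_1)/\hbar$ satisfies
\[
r_S^\hbar=-\int_0^t\Bigl(u_0r_u^\hbar+2a_0\re r_a^\hbar+\hbar\bigl(\tfrac12v^2+|b|^2\bigr)\Bigr)\,dt',\qquad \pa_xr_S^\hbar=r_u^\hbar.
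\]
By Step 1 and \eqref{r}, both $r_S^\hbar$ and $\pa_xr_S^\hbar$ are $O(\hbar+\|R\|_{H^{k-2}})$ in $H^{k-2}$, uniformly on $[0,T]$. This is the required bound in $H^{k-1}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS05}
A.~A. Agrachev and A.~V. Sarychev.
\newblock Navier--Stokes equations: controllability by means of low modes forcing.
\newblock {\em J. Math. Fluid Mech.}, 7(1):108--152, 2005.

\bibitem{AS06}
A.~A. Agrachev and A.~V. Sarychev.
\newblock Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing.
\newblock {\em Comm. Math. Phys.}, 265(3):673--697, 2006.

\bibitem{BCP}
K.~Beauchard, R.~Carles, and E.~Pozzoli.
\newblock Small-time approximate controllability of the logarithmic Schr\"odinger equation.
\newblock {\em ESAIM Control Optim. Calc. Var.}, 32, article 46, 2026.

\bibitem{BP}
K.~Beauchard and E.~Pozzoli.
\newblock Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms.
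\newblock {\em Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 2025. doi:10.4171/AIHPC/162.

\bibitem{Bullo}
F.~Bullo.
\newblock Averaging and vibrational control of mechanical systems.
\newblock {\em SIAM J. Control Optim.}, 41(2):542--562, 2002.

\bibitem{CXZ}
J.-M. Coron, S.~Xiang, and P.~Zhang.
\newblock On the global approximate controllability in small time of semiclassical 1-D Schr\"odinger equations between two states with positive quantum densities.
\newblock {\em J. Differential Equations}, 345:1--44, 2023.
\newblock Numbering and comparisons refer to the arXiv version of October 2021.

\bibitem{DN}
A.~Duca and V.~Nersesyan.
\newblock Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation.
\newblock arXiv:2101.12103, 2021.

\bibitem{Grenier}
E.~Grenier.
\newblock Semiclassical limit of the nonlinear Schr\"odinger equation in small time.
\newblock {\em Proc. Amer. Math. Soc.}, 126(2):523--530, 1998.

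\bibitem{Kapitza}
P.~L. Kapitza.
\newblock Dynamic stability of a pendulum with an oscillating point of suspension (in Russian).
\newblock {\em Zh. Eksp. Teor. Fiz.}, 21:588--597, 1951.

\bibitem{Kato}
T.~Kato.
\newblock The Cauchy problem for quasi-linear symmetric hyperbolic systems.
\newblock {\em Arch. Ration. Mech. Anal.}, 58(3):181--205, 1975.

\bibitem{Majda}
A.~Majda.
\newblock {\em Compressible fluid flow and systems of conservation laws in several space variables}.
\newblock Applied Mathematical Sciences 53, Springer, 1984.

\bibitem{MCB}
S.~Mart\'{\i}nez, J.~Cort\'es, and F.~Bullo.
\newblock Analysis and design of oscillatory control systems.
\newblock {\em IEEE Trans. Automat. Control}, 48(7):1164--1177, 2003.

\bibitem{N1}
V.~Nersesyan.
\newblock Approximate controllability in Sobolev spaces of periodic nonlinear Schr\"odinger equations with bilinear controls.
\newblock arXiv:2611.29569, 2026.

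\bibitem{N2}
V.~Nersesyan.
\newblock Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls.
\newblock arXiv:2611.29575, 2026.

\bibitem{Nersisyan}
H.~Nersisyan.
\newblock Controllability of the 3D compressible Euler system.
\newblock {\em Comm. Partial Differential Equations}, 36(9):1544--1564, 2011.

\bibitem{Shirikyan}
A.~Shirikyan.
\newblock Approximate controllability of three-dimensional Navier--Stokes equations.
\newblock {\em Comm. Math. Phys.}, 266(1):123--151, 2006.

\bibitem{Taylor}
M.~E. Taylor.
\newblock {\em Partial differential equations III. Nonlinear equations}.
\newblock Applied Mathematical Sciences 117, Springer, second edition, 2011.

\end{thebibliography}

\end{document}
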